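# A short proof of the Hwang–Zhong theorems on symplectic elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Zhong proved that a nonisotrivial symplectic elliptic fibration is determined by its symplecto-functional invariant and has a universal quotient under isogenies. They also classified isogenies with a fixed target and proved an extension theorem for K3 surfaces. We give a short proof of these results in full generality. The symplectic form turns the Weierstrass coefficients into two tensors on the base, and isogenies are exactly the surjective maps that preserve these tensors. One formula for orders of vanishing then replaces both the construction of quotient surfaces and the case analysis of singular fibres.

## 1. Introduction

### Definitions

Riemann surfaces are connected and need not be compact. A *fibration* $X$ will mean a symplectic elliptic fibration $(f\colon X\to C,\Sigma,\omega)$. Here $f$ is a proper surjective holomorphic map from a complex surface to a Riemann surface, with smooth fibres of genus one, $\Sigma$ is a section, and $\omega$ is a nowhere vanishing holomorphic 2-form. Let $J\colon C\to\mathbb P^1$ be the functional invariant $j/1728$. The fibration is *nonisotrivial* if $J$ is nonconstant.

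Let $X,X'$ be fibrations and let $\psi\colon C\to C'$ be nonconstant and holomorphic. A *lift* of $\psi$ is a meromorphic map $\Psi\colon X\dashrightarrow X'$ covering $\psi$ with the following property. Over the complement of a closed discrete subset of $C$, it is holomorphic, maps fibres isomorphically onto fibres, maps $\Sigma$ into $\Sigma'$, and satisfies $\Psi^*\omega'=\omega$. An *isogeny* is a surjective $\psi$ together with a lift [HZ, Definition 1.5]. It is an *isomorphism* if $\psi$ and $\Psi$ are biholomorphic.

For nonisotrivial $X$, let $C^o$ be the set of points where the fibre is smooth, $J\ne0,1,\infty$, and $dJ\neq0$. For $p\in C^o$, a covector $v\in T_p^*C$ defines a vector field $\vec v$ on $f^{-1}(p)$ by $\omega(\vec v,\cdot)=f^*v$. The covectors whose time-one flow fixes the origin form a lattice, which $dJ$ identifies with a lattice in $T^*_{J(p)}\mathbb P^1$. This lattice, with its base point $J(p)$, is the *symplecto-functional invariant* $\lambda(p)$ [HZ, Definition 3.3].

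### The theorems

The following are Theorems 1.11, 1.7, 1.13 and 1.12 of Hwang and Zhong [HZ].

**Theorem A (the invariant is complete).** *Let $X,X'$ be nonisotrivial. A biholomorphic map $\phi\colon C\to C'$ lifts to an isomorphism if and only if $\phi(C^o)=C'^o$ and $\lambda=\lambda'\circ\phi$ on $C^o$.*

**Theorem B (fixed source).** *Every nonisotrivial $X$ has an isogeny $(\xi,\Xi)$ to a fibration $\widehat X$ with the following property. For every isogeny $(\psi,\Psi)$ from $X$ to a fibration $X'$, there is a unique isogeny $(\xi',\Xi')$ from $X'$ to $\widehat X$ with $\xi=\xi'\circ\psi$ and $\Xi=\Xi'\circ\Psi$.*

This property determines $(\widehat X,\xi,\Xi)$ up to unique isomorphism. One calls $\widehat X$ the *symplecto-elliptic reduction* of $X$, and calls $X$ *reduced* if $(\xi,\Xi)$ is an isomorphism.

**Theorem C (fixed target).** *Let $X'$ be any fibration and let $\psi\colon C\to C'$ be surjective and holomorphic. Then $\psi$ underlies an isogeny from some fibration over $C$ if and only if, at each point $p$ of local degree $d>1$, the fibre of $X'$ over $\psi(p)$ has type*

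$$\mathrm I_n^*\ (n\ge0)\text{ with }d=2,\quad \mathrm{IV}^*\text{ with }d\le3,\quad \mathrm{III}^*\text{ with }d\le4,\quad\text{or}\quad \mathrm{II}^*\text{ with }d\le6.$$

*The source and the isogeny are then unique up to isomorphism.*

In [HZ] this list is written as fourteen cases. We match the two lists in §5.

**Theorem D (extension).** *Let $X_1,X_2$ be compact nonisotrivial fibrations, such as nonisotrivial elliptic K3 surfaces with chosen 2-forms. Let $(\phi,\Phi)$ be an isomorphism between their restrictions to nonempty connected open sets $O_i\subset C_i$. Then $\widehat X_1$ and $\widehat X_2$ are naturally identified, and $\xi_1=\xi_2\circ\phi$ and $\Xi_1=\Xi_2\circ\Phi$ over $O_1$. If both fibrations are reduced, $\Phi$ extends to an isomorphism $X_1\to X_2$.*

### Previous work and what is new

The only earlier proof I know is that of [HZ]. It proves Theorem A using action-angle variables and Kodaira's classification by functional and homological invariants. For Theorem B it constructs a quotient curve, builds a family of tori over an open part of it, and fills in each missing fibre by a cyclic quotient, a symplectic resolution and a gluing argument. For Theorem C it classifies symplectic automorphisms one Kodaira type at a time, realizes fourteen cases by explicit equations, and identifies their quotients by monodromy and by counting components.

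The contribution of this note is a proof that takes place on the base curve. Of the steps just listed, only the construction of the quotient curve remains. The fibration over that curve is written down globally in one step. The same identity (4) proves that this fibration exists and gives the list in Theorem C. We also obtain an explicit formula for the reduction in the compact case (§6).

The ingredients are classical or have precedents:

- Weierstrass data for elliptic surfaces go back to Kas [K]. It is standard that they are sections of $T_C^4$ and $T_C^6$ when the canonical bundle is trivial.
- For rotations of the base, substitution (2) appears in [HZ, Theorem 5.8]. See also [G, §5] for symplectic lifts of rotations on K3 surfaces.
- The reciprocal of our weight $\theta$ is the scaling dimension used by Argyres and Martone [AM, §2]. They observe that it is multiplied by $d$ under a cyclic quotient of order $d$.
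- Lemma 3 is a version of the analytic configuration of Weierstrass and Weyl [W]. It plays the role of [HZ, Proposition 4.3], and we prove it in full.

No result of [HZ] is used in the proofs.

### Standard facts

We use the local Weierstrass normal form. See [K], [FM, §1.4.1] or [M, Lectures II–III] for (W1), and [S, III.1 and III.3] for (W2).

**(W1)** Over a small disc with coordinate $t$, a relatively minimal elliptic surface with section is the minimal resolution of a family of plane cubics
$$y^2=x^3+a(t)x+b(t),$$
with the section at infinity. Here $a,b$ are holomorphic, $4a^3+27b^2\not\equiv0$, and at each point $\operatorname{ord}a<4$ or $\operatorname{ord}b<6$. Conversely, every such $a,b$ gives a relatively minimal elliptic surface. On it, $dx\wedge dt/y$ extends to a nowhere vanishing holomorphic form, and $J=4a^3/(4a^3+27b^2)$.

**(W2)** The origin-preserving isomorphisms from a smooth cubic $y^2=x^3+ax+b$ to $y^2=x^3+a'x+b'$ are the maps $(x,y)\mapsto(u^2x,u^3y)$ with $u\in\mathbb C^*$, $a'=u^4a$ and $b'=u^6b$.

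We also use the $\wp$-function to interpret $\lambda$, and the standard table of Kodaira types to name the fibres in Theorem C.

## 2. Fibrations are pairs of tensors

A *pair* $P=(A,B)$ on $C$ consists of meromorphic sections of $T_C^{4}$ and $T_C^{6}$ with $4A^3+27B^2\not\equiv0$. Locally $A=a(t)\,\partial_t^4$ and $B=b(t)\,\partial_t^6$, where the powers are tensor powers. Define the *weight*
$$\theta_P(p)=1-\min\Big(\frac{\operatorname{ord}_pA}{4},\frac{\operatorname{ord}_pB}{6}\Big),$$
with $\operatorname{ord}0=+\infty$. Call $P$ *admissible* if $0<\theta_P\le1$ everywhere. These are the conditions of (W1): $\theta_P\le1$ says that $a,b$ are holomorphic, and $\theta_P>0$ says that $\operatorname{ord}a<4$ or $\operatorname{ord}b<6$.

Pairs pull back under nonconstant holomorphic maps. If $s=\psi(t)$ in local coordinates and $\dot\psi=d\psi/dt$, then
$$\psi^*\big(g(s)\,\partial_s^k\big)=g(\psi(t))\,\dot\psi(t)^{-k}\,\partial_t^k. \tag{1}$$

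**Proposition 1.** *Each fibration $X$ determines an admissible pair $P_X$, with the following properties.*

1. *A nonconstant holomorphic map $\psi\colon C\to C'$ has a lift $X\dashrightarrow X'$ if and only if $P_X=\psi^*P_{X'}$. The lift is unique, and is biholomorphic if $\psi$ is. Composites of lifts are lifts.*
2. *Every admissible pair on $C$ comes from a fibration, unique up to isomorphism over $C$.*

*Proof.* Since $K_X$ is trivial, adjunction excludes $(-1)$-curves, so (W1) applies. In a local model, $\omega=g\,dx\wedge dt/y$ with $g$ holomorphic and nowhere zero. The fibres are compact and connected, so $g=g(t)$. Replacing $(x,y,a,b)$ by $(g^{-2}x,g^{-3}y,g^{-4}a,g^{-6}b)$ gives
$$\omega=\frac{dx\wedge dt}{y}.$$
Call such a model *normalized*.

Take normalized models of $X$ and $X'$. By (W2), over the complement of a discrete set a lift of $\psi$ has the form
$$(t,x,y)\mapsto(\psi(t),u(t)^2x,u(t)^3y).$$
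This map pulls $\omega'$ back to $(\dot\psi/u)\,\omega$, so $u=\dot\psi$. Hence the lift must be
$$\Psi(t,x,y)=(\psi(t),\ \dot\psi^2x,\ \dot\psi^3y), \tag{2}$$
and we must have
$$a'\circ\psi=\dot\psi^4a,\qquad b'\circ\psi=\dot\psi^6b. \tag{3}$$

Conversely, suppose (3) holds. Then (2) is a meromorphic map of the Weierstrass models, and hence of their resolutions. Near any point where $\dot\psi\neq0$, it is an isomorphism of the models, and hence of their minimal resolutions, preserving sections and forms. So it is a lift. These local lifts agree on overlaps by uniqueness, and lifts compose by the chain rule.

Now apply (3) to the identity map of $X$, written in two normalized models. It shows that
$$P_X=(a\,\partial_t^4,\ b\,\partial_t^6)$$
is independent of the coordinate and of the model. For general $\psi$, equation (3) says exactly that $P_X=\psi^*P_{X'}$. This proves part 1.

Given an admissible pair, (W1) provides a normalized fibration over each coordinate disc. By part 1, these are uniquely isomorphic over the overlaps, so they glue. Uniqueness also follows from part 1. ∎

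**Lemma 2.** *If $\psi\colon C\to C'$ has local degree $d$ at $p$, then every pair $P'$ on $C'$ satisfies*
$$\theta_{\psi^*P'}(p)=d\cdot\theta_{P'}(\psi(p)). \tag{4}$$
*In particular, if $\psi$ is surjective and $\psi^*P'$ is admissible, then $P'$ is admissible.*

*Proof.* By (1), a meromorphic section $S$ of $T_{C'}^k$ satisfies
$$\operatorname{ord}_p\psi^*S=d\operatorname{ord}_{\psi(p)}S-k(d-1).$$
Thus pullback multiplies $1-\frac1k\operatorname{ord}S$ by $d$, which gives (4). Finally, $0<d\theta\le1$ implies $0<\theta\le1$. ∎

## 3. Proof of Theorem A

Call $F=(J,h_4,h_6)$ a *triple* on $C$ if its entries are meromorphic functions and $J$ is nonconstant. A nonisotrivial fibration with pair $(A,B)$ has the triple $F_X$ given by
$$J=\frac{4A^3}{4A^3+27B^2},\qquad h_4=A\,(dJ)^4,\qquad h_6=B\,(dJ)^6.$$
The triple determines the pair:
$$P_X=\big(h_4\,(dJ)^{-4},\ h_6\,(dJ)^{-6}\big). \tag{5}$$
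All these formulas commute with pullback. So for nonisotrivial $X,X'$, Proposition 1 gives
$$\psi\text{ has a lift}\iff F_X=F_{X'}\circ\psi. \tag{6}$$

Near $p\in C^o$, use $t=J$ as the coordinate. The normalized model is then
$$y^2=x^3+h_4x+h_6,\qquad \omega=\frac{dx}{y}\wedge dJ.$$
For $v=c\,dJ$ we get $(dx/y)(\vec v)=c$. Hence $\lambda(p)=\Lambda\,dJ$, where $\Lambda$ is the period lattice of $dx/y$ on the fibre over $p$.

Conversely, the parametrization $x=4\wp_\Lambda(z)$, $y=4\wp_\Lambda'(z)$ has $dx/y=dz$. By (W2) it follows that
$$h_4(p)=-4g_2(\Lambda),\qquad h_6(p)=-16g_3(\Lambda).$$
Thus $\lambda(p)$ and $F_X(p)$ determine each other, by a rule independent of $X$.

If $\lambda=\lambda'\circ\phi$ on any nonempty open set, the identity theorem gives $F_X=F_{X'}\circ\phi$ on $C$. By (6) and Proposition 1, $\phi$ lifts to an isomorphism. Conversely, an isomorphism preserves $C^o$ and the triple, and hence $\lambda$. ∎

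## 4. Proofs of Theorems B and D

To construct the base of the reduction, we identify two points when $(h_4,h_6)$ has the same Puiseux expansions in terms of $J$ at both.

Let $F=(J,h_4,h_6)$ be any triple on $C$, let $p\in C$, and put $c=J(p)$. Let $z_c$ be the standard coordinate of $\mathbb P^1$ at $c$, namely $z-c$, or $1/z$ if $c=\infty$. Choose a coordinate $t$ centred at $p$ with $z_c\circ J=t^n$. Expand $(h_4,h_6)=H(t)$ as a Laurent series with coefficients in $\mathbb C^2$. The *branch* of $F$ at $p$ is the point $c$ together with a finite set of Puiseux series:
$$\beta_F(p)=\Big(c,\ \{H(\zeta z^{1/n}):\zeta^n=1\}\Big).$$

This is well defined because $t$ is unique up to an $n$-th root of unity. It determines the value $F(p)\in(\mathbb P^1)^3$. Substituting $t=u^d$ does not change the set of series, so
$$\beta_{F\circ\psi}=\beta_F\circ\psi \tag{7}$$
for every nonconstant holomorphic $\psi$. Let $\mathcal B$ be the set of all branches of all triples.

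**Lemma 3.** *The set $\mathcal B$ is a Hausdorff one-dimensional complex manifold, with uncountably many components allowed. It carries a triple $F_{\mathcal B}$ such that, for every triple $F$, the map $\beta_F$ is holomorphic and $F=F_{\mathcal B}\circ\beta_F$.*

*Proof.* **Local parametrizations.** Given a branch $\gamma$ at $c$, write one of its series as $G(z^{1/e})$, where $e$ is the least common denominator of the exponents that occur. On a small disc $D_\gamma$ about $0$, define the triple
$$F_\gamma(s)=\big(z_c^{-1}(s^e),\ G(s)\big).$$
By minimality of $e$, we have $G(\zeta s)\not\equiv G(s)$ whenever $\zeta^e=1$ and $\zeta\ne1$. So $F_\gamma$ is injective once $D_\gamma$ is small enough.

Suppose that $\beta_F(p)=\gamma$. After multiplying $t$ by an $n$-th root of unity, we have $H(z^{1/n})=G(z^{1/e})$. Therefore $e$ divides $n$, and
$$F=F_\gamma\circ\pi\ \text{ near }p,\qquad\text{where }\pi(t)=t^{n/e}. \tag{8}$$

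**Charts.** Put $j_\gamma=\beta_{F_\gamma}\colon D_\gamma\to\mathcal B$. Then $j_\gamma(0)=\gamma$, and $j_\gamma$ is injective because $F_\gamma$ is. By (7) and (8), $\beta_F=j_\gamma\circ\pi$ near any point with branch $\gamma$.

Apply this to $F=F_{\gamma'}$. Since $F_{\gamma'}$ is injective, $\pi$ is injective and so locally biholomorphic. Thus every $j_{\gamma'}$ passing through $\gamma$ is, near that point, a holomorphic reparametrization of $j_\gamma$. The maps $j_\gamma$ therefore form a holomorphic atlas, in which every $\beta_F$ is holomorphic. Let $F_{\mathcal B}$ send a branch to its value. In the chart $j_\gamma$ it is the triple $F_\gamma$.

**Hausdorff property.** Suppose $\gamma$ and $\gamma'$ have no disjoint neighbourhoods. Then $j_\gamma(s_i)=j_{\gamma'}(s_i')$ for some sequences $s_i,s_i'\to0$. Hence $F_\gamma(s_i)=F_{\gamma'}(s'_i)$, which gives $c=c'$ and $s_i^e=(s_i')^{e'}$. If some $s_i=0$, then $s'_i=0$ and $\gamma=\gamma'$.

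Otherwise write $s_i=u_i^{e'}$. Along a subsequence, $s'_i=\zeta u_i^e$ for a fixed $e'$-th root of unity $\zeta$. The identity theorem gives
$$F_\gamma(u^{e'})=F_{\gamma'}(\zeta u^e)\quad\text{near }u=0.$$
Taking branches at $0$ and using (7), we again get $\gamma=\gamma'$. ∎

**Proof of Theorem B.** Put $\xi=\beta_{F_X}$ and $\widehat C=\xi(C)$. The map $\xi$ is nonconstant, so $\widehat C$ is a connected open subset of $\mathcal B$, hence a Riemann surface.

Apply formula (5) to $F_{\mathcal B}|_{\widehat C}$. This gives two meromorphic tensors $\widehat P$ with $\xi^*\widehat P=P_X$. Their discriminant is nonzero because its pullback is, so $\widehat P$ is a pair. By Lemma 2 it is admissible. Proposition 1 now gives a fibration $\widehat X$ over $\widehat C$ and an isogeny $(\xi,\Xi)$.

Let $(\psi,\Psi)$ be an isogeny from $X$ to $X'$. Since $J=J'\circ\psi$, the fibration $X'$ is nonisotrivial. Put $\xi'=\beta_{F_{X'}}$. By (6) and (7), $\xi=\xi'\circ\psi$. As $\psi$ is surjective, $\xi'(C')=\widehat C$, and $\xi'$ is the only map satisfying this equation.

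The construction above, applied to $X'$, therefore gives the same $\widehat X$ and a unique lift $\Xi'$ of $\xi'$. Both $\Xi'\circ\Psi$ and $\Xi$ lift $\xi$, so they are equal. ∎

**Proof of Theorem D.** Each $\widehat C_i=\xi_i(C_i)$ is open, compact and connected, so it is a connected component of the Hausdorff space $\mathcal B$. By (6) and (7), $\xi_1=\xi_2\circ\phi$ on $O_1$. The two components thus meet, and so they coincide. They carry the same pair $\widehat P$, so $\widehat X_1=\widehat X_2$.

Uniqueness of lifts gives $\Xi_1=\Xi_2\circ\Phi$ over $O_1$. If both fibrations are reduced, $\Xi_2^{-1}\circ\Xi_1$ is the required extension. ∎

## 5. Proof of Theorem C

By Proposition 1, a source exists if and only if $\psi^*P_{X'}$ is admissible, and then the source and the lift are unique. By Lemma 2, admissibility means that
$$d\cdot\theta_{P_{X'}}(\psi(p))\le1 \tag{9}$$
at every point $p$, where $d$ is the local degree of $\psi$ at $p$.

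The standard table of Kodaira types [M, §IV.3] gives the following weights.

| Type | $(\operatorname{ord}a,\operatorname{ord}b)$ | $\theta$ |
|---|---|---|
| $\mathrm I_n$, $n\ge0$ | at least one is $0$ | $1$ |
| $\mathrm{II}$ | $(\ge1,\ 1)$ | $5/6$ |
| $\mathrm{III}$ | $(1,\ \ge2)$ | $3/4$ |
| $\mathrm{IV}$ | $(\ge2,\ 2)$ | $2/3$ |
| $\mathrm I_n^*$, $n\ge0$ | $(2,\ \ge3)$ or $(\ge2,\ 3)$ | $1/2$ |
| $\mathrm{IV}^*$ | $(\ge3,\ 4)$ | $1/3$ |
| $\mathrm{III}^*$ | $(3,\ \ge5)$ | $1/4$ |
| $\mathrm{II}^*$ | $(\ge4,\ 5)$ | $1/6$ |

The solutions of (9) with $d>1$ are exactly those listed in Theorem C. ∎

**Comparison with the fourteen cases.** The list in [HZ, Theorem 6.1] also records the value and multiplicity of the target's functional invariant. These impose no further condition. Indeed, put $\Delta=4a^3+27b^2$, so that $J=4a^3/\Delta$ and $J-1=-27b^2/\Delta$. The possible pairs (value, multiplicity) are then:

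- for $\mathrm I_0^*$: $(0,3k)$, $(1,2k)$, or $(c,k)$ with $c\ne0,1,\infty$;
- for $\mathrm I_n^*$ with $n\ge1$: $(\infty,n)$;
- for $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$: respectively $(0,3k-2)$, $(1,2k-1)$ and $(0,3k-1)$.

Here $k\ge1$, with $k=\infty$ in the isotrivial case. Combined with the permitted degrees $d$, these are precisely the $4+2+3+5=14$ entries of that list.

## 6. Two complements

For compact fibrations, Theorem B does not even need Lemma 3, and the reduction can be computed from a Weierstrass equation.

**Corollary 4.** *Let $X$ be compact and nonisotrivial, with normalized local coefficients $a(t),b(t)$. The function field of $\widehat C$ is the subfield of $\mathbb C(C)$ generated by*
$$h_4=a\,\dot J^4\qquad\text{and}\qquad h_6=b\,\dot J^6.$$
*In particular, $X$ is reduced if and only if these two functions generate $\mathbb C(C)$.*

*Proof.* The field $\mathbb C(h_4,h_6)$ contains the nonconstant function $J=4h_4^3/(4h_4^3+27h_6^2)$. Let $C\to C_0$ be the corresponding map of compact Riemann surfaces. By (5), $P_X$ is the pullback of a pair on $C_0$, which is admissible by Lemma 2.

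For any isogeny from $X$ to $X'$, (6) shows that the subfield $\mathbb C(C')$ contains $h_4$ and $h_6$. So $C\to C_0$ factors uniquely through $C'$, and the map $C'\to C_0$ preserves the triples. By (6) and uniqueness of lifts, the fibration over $C_0$ has the universal property of Theorem B. ∎

Proposition 1 also gives the isotrivial theorem [HZ, Theorem 1.17].

**Corollary 5.** *If two germs of isotrivial fibrations along a fibre are isomorphic as elliptic fibrations, then they are isomorphic as symplectic elliptic fibrations.*

*Proof.* The constant $J$ and the weight $\theta$ at the central point depend only on the underlying elliptic fibration. Fix a smooth cubic $y^2=x^3+a_0x+b_0$ with invariant $J$. Then
$$(A,B)=(a_0v^4,\ b_0v^6)$$
for a possibly multivalued vector field $v=t^{1-\theta}u(t)\,\partial_t$, with $u$ holomorphic and $u(0)\neq0$. To see this, take $v^2=a_0B/(b_0A)$ if $a_0b_0\ne0$. Take $v^4=A/a_0$ if $b_0=0$, and $v^6=B/b_0$ if $a_0=0$.

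Since $\theta>0$, termwise integration gives a primitive $t^\theta w(t)/\theta$ of $t^{\theta-1}u(t)^{-1}dt$, with $w$ holomorphic and $w(0)\ne0$. In the coordinate $s=t\,w(t)^{1/\theta}$ we have $v=s^{1-\theta}\partial_s$. Thus, up to a change of coordinate, the germ of the pair depends only on $J$ and $\theta$. Proposition 1 finishes the proof. ∎
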